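\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title{Quantised signature of the FFLO phase in the collective modes of a trapped Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a trapped one-dimensional Fermi gas in a lattice matched to the density modulation of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase, going beyond mean-field theory. Quantum fluctuations suppress the linear response that has been proposed as a signature of this phase, but the nonlinear response gives a much larger one. In a large cloud an arbitrarily weak lattice pins the nodes of the pair field. The dipole frequencies then shift by an amount independent of the lattice depth, and sliding the lattice carries exactly one excess atom across the trap per period, up to a finite fraction of the cloud. From the Bethe ansatz equations we prove that the criterion for pinning holds at every attractive coupling and partial polarisation, and at no repulsive coupling.
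\end{abstract}

\maketitle

Ultracold gases confined to one dimension (1D) offer a favourable setting for the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state \cite{fflo}, in which pairing survives a density imbalance by becoming periodic in space. The partially polarised phase of the attractive 1D Fermi gas is of this type \cite{orso,yang}, and its density profiles have been measured \cite{liao}. These profiles do not reveal the periodicity itself. One would like a measurement on the scale of the whole cloud that does.

Edge and Cooper proposed such a measurement \cite{ec1,ec2}. Using mean-field theory and the random phase approximation, they found that a modulated lattice drives the spin-dipole mode strongly when its wavevector is $k^*=2(k_{F\ua}-k_{F\da})$. Bragg scattering from the mean-field state has also been analysed \cite{lutchyn}. Beyond mean field, correlation exponents of the uniform gas have been evaluated numerically and in limiting cases \cite{luscher,leeguan}, and recent work treats its long-wavelength Bragg spectra \cite{cui}. To our knowledge, the response of the trapped gas at $k^*$ has not been obtained beyond mean-field theory.

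In this Letter we obtain that response for large particle number $N$, at arbitrary coupling. The linear peak is reduced by a power of $N$, and at weak coupling it sinks below the background. Our main result is a nonlinear signature that is macroscopic, quantised, and present for every strength of attraction. It combines the pinning of a Luttinger liquid by a commensurate potential \cite{giamarchi,buchler} with Thouless pumping \cite{thouless}. Pinning of one mode while another stays gapless is known from modulated Hubbard chains \cite{cabra}, and spin pumps have been proposed for interacting wires \cite{pumps}. Here we show that the attractive gas always meets the condition for pinning at $k^*$, that the repulsive gas never does, and what this implies in a trap.

We consider two species of fermions with interaction $g\delta(x_\ua-x_\da)$ in a potential $\frac12\omega_0^2x^2$, and set $\hbar=m=k_B=1$. The chemical potentials are $\mu\pm h$ and the interaction strength is $\gamma=-g/(\rho_\ua+\rho_\da)$. We write $\rho_u=\rho_\ua-\rho_\da>0$ for the density of excess atoms and $\rho_b=\rho_\da>0$, so that $k^*=2\pi\rho_u$. The gas is perturbed by
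\begin{equation}
\delta W_\sigma=V_\sigma F(x)\cos(kx-\varphi),
\label{eq:lattice}
\end{equation}
where $F$ is a smooth envelope with its maximum $F(0)=1$ at the origin.

For either sign of $g$ the low-energy theory is a two-component Luttinger liquid \cite{yang,leeguan,fk}. Let $\mathcal N_a(x)$ be the mean number of particles of type $a=u,b$ to the left of $x$, and $q_a(x)$ its fluctuation. The Lagrangian is
\begin{equation}
L=\tfrac12\int\left(\dot q^{\,T}M\dot q-\partial_xq^T\chi^{-1}\partial_xq\right)\dif x ,
\label{eq:L}
\end{equation}
with positive $2\times2$ matrices $M$ and $\chi$ fixed by the Bethe ansatz. The densities contain harmonics $\exp[2\pi i\sum_am_a(\mathcal N_a+q_a)]$ with integer $m_a$ \cite{giamarchi}. The one at $k^*$ is
\begin{equation}
\delta\hat\rho_\sigma=A_\sigma\cos2\pi(\mathcal N_u+q_u).
\label{eq:harm}
\end{equation}
The leading term in the pair field is proportional to $\cos\pi(\mathcal N_u+q_u)$ \cite{yang}, so $q_u$ also measures the displacement of the FFLO nodes. We denote the scaling dimension of (\ref{eq:harm}) by $K$. In a system of size $\propto N$ one then has $\av{q_u^2}=(K/2\pi^2)\ln N+O(1)$. Mean-field theory neglects these fluctuations, which amounts to setting $K=0$.

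We begin with the uniform gas. At every finite coupling and every partial polarisation,
\begin{equation}
1<K<2\quad(g<0),\qquad K>2\quad(g>0).
\label{eq:K}
\end{equation}
To prove this we put the two cases in a common form. Measure rapidities in units of $|g|$, let $Q,B>0$ be the two Fermi rapidities, and define $a_n(y)=n/[2\pi(y^2+n^2/4)]$. These kernels have unit integral and obey $a_1*a_1=a_2$. Given sets $X,Y\subset\mathbb R$, consider bounded functions $U$ and $P$ with
\begin{equation}
U=1+a_1*P_1,\qquad P=1-a_1*U_0 .
\label{eq:UP}
\end{equation}
Here $U_1$ and $U_0$ are the parts of $U$ on and off $X$, and $P_1$ and $P_0$ are the parts of $P$ on and off $Y$, each extended by zero. Substituting each equation into the other gives
\begin{align}
P+a_2*P_1-a_1*U_1&=0,\label{eq:I}\\
U+a_2*U_0+a_1*P_0&=2.\label{eq:II}
\end{align}

For $g<0$ take $X=[-Q,Q]$ and $Y=[-B,B]$. The first of (\ref{eq:UP}), together with (\ref{eq:I}), gives the dressed-charge equations (22) and (23) of Ref.~\cite{leeguan}, with $Z_{uu}=U_1$ and $Z_{ub}=-P_1$. For $g>0$ take $X=\{|y|>B\}$ and $Y=\{|y|>Q\}$. The second of (\ref{eq:UP}), together with (\ref{eq:II}), gives the continuum dressed-charge equations of Ref.~\cite{fk} for backscattering numbers $(D_c,D_s)=(1,-2)$, which carry momentum $k^*$. In both cases the conformal dimensions given in these references sum to
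\begin{equation}
K=U(y_X)^2+P(y_Y)^2,
\label{eq:Kdef}
\end{equation}
where $y_X$ and $y_Y$ are the positive endpoints of $X$ and $Y$.

Each of the pairs $f=(U_1,-P_1)$ and $f=(P_0,U_0)$ satisfies, on the supports of its components,
\begin{equation}
f+G*f=\text{const},\qquad
G=\begin{pmatrix}0&a_1\\a_1&a_2\end{pmatrix}.
\label{eq:G}
\end{equation}
One pair is supported on bounded intervals and the other outside them. The quadratic form of $1+G$ is $\|f_1+a_1*f_2\|^2+\|f_2\|^2$, which is positive definite. The solution on the bounded intervals is therefore unique, even, and continuous in $Q$ and $B$.

We first show that $1<U<2$ and $0<P<1$. Writing $P_1=P-P_0$ in (\ref{eq:I}) and Fourier transforming gives
\begin{equation}
P=S*U_1+R*P_0,
\label{eq:SR}
\end{equation}
where $S(y)=1/(2\cosh\pi y)$ and $R=S*a_1$ are positive and have integral $\frac12$. If $U>0$, iteration of (\ref{eq:SR}) gives $P>0$, and (\ref{eq:UP}) then gives $U>1$. Thus $\inf U$ can never lie in $(0,1)$. It equals $1$ or $2$ at $Q=B=0$, so by continuity $U>1$ and $P>0$ throughout. The upper bounds follow from (\ref{eq:UP}). In particular $K>1$.

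Now take for $f$ the pair supported outside the intervals. It tends to $f_\infty=(0,1)$ for $g<0$ and to $f_\infty=(2,-1)$ for $g>0$, with corrections $O(y^{-2})$. Differentiate (\ref{eq:G}), multiply by $f^T$, and integrate over the positive parts of the supports. By (\ref{eq:Kdef}),
\begin{multline*}
\tfrac12(K-|f_\infty|^2)=\int_0^\infty\!\dif y\int_0^\infty\!\dif z\\
\times f(y)^T[G'(y-z)+G'(y+z)]f(z).
\end{multline*}
In the term with $G'(y-z)$, write $f=f_\infty+\delta f$. The contributions containing $\delta f$ converge absolutely, and cancel because $G'$ is odd and symmetric. What remains is $\frac12f_\infty^T\bar Gf_\infty$, with $\bar G=\int G$. In both cases $f_\infty^T(1+\bar G)f_\infty=2$. Define, for $t>0$,
\begin{gather*}
d_n(t)=-a_n'(t)=\frac{nt}{\pi(t^2+n^2/4)^2}>0,\\
\av{v,w}_n=\int_0^\infty\!\!\int_0^\infty v(y)\,d_n(y+z)\,w(z)\dif y\dif z .
\end{gather*}
We obtain the exact identities
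\begin{align}
2-K&=4\av{P_0,U_0}_1+2\av{U_0,U_0}_2&&(g<0),\label{eq:att}\\
K-2&=4\av{U_1,P_1}_1-2\av{P_1,P_1}_2&&(g>0).\label{eq:rep}
\end{align}
Both terms in (\ref{eq:att}) are positive, which proves (\ref{eq:K}) for attraction.

For repulsion we must bound the last term of (\ref{eq:rep}). The maximum of $d_2$ is at $t_0=1/\sqrt3$. Define the non-increasing function $\Phi(t)=d_2(\max(t,t_0))$ on $\mathbb R$. Since $d_2\propto t/(1+t^2)^2$, we have $-\Phi'/\Phi\le\frac32$. With $S(y)\le e^{-\pi|y|}$ this gives
\[
S*\Phi\le\Big(\frac14+\frac1{\pi-3/2}\Big)\Phi<\Phi .
\]
Fix $z>0$ and integrate (\ref{eq:SR}) against the even weight $w(y)=\Phi(\max(|y|,Q)+z)$. On $[-Q,Q]$, where $P_0$ is supported, $w$ takes its maximum value, so $R*w\le w$ there. Hence $\int P_1w\le\int U_1\,(S*w)$. Using $w(y)\le\Phi(y+z)$ and evenness, we find
\[
\int_0^\infty P_1(y)\,d_2(y+z)\dif y\le\int_0^\infty U_1(y)\,\Phi(y+z)\dif y .
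\]
Equation (\ref{eq:rep}) therefore implies
\[
K-2\ge2\int_Q^\infty\!\dif z\,P(z)\int_B^\infty\!\dif y\,U(y)\,[2d_1-\Phi](y+z).
\]
For $t\ge t_0$ the bracket is positive, because $2d_1>d_2$. For $t\le t_0$ we have $\Phi<0.21$, while $2d_1=32t/[\pi(1+4t^2)^2]$ has a single maximum. Evaluating it at $t=0.03$, $0.3$, $0.5$ and $t_0$ shows that the bracket is positive for $t\ge0.03$ and exceeds $1$ on $[0.3,0.5]$. The inner integral is thus positive if $B+z\ge0.03$. Otherwise, since $1<U<2$, it exceeds $0.2-2\times0.21\times0.03>0$. This completes the proof of (\ref{eq:K}).

As a check, $U$ and $P$ become step functions at weak coupling, with $|g|Q=k_{F\ua}$ and $|g|B=k_{F\da}$. Both identities then give $|K-2|\simeq2/[\pi(Q+B)]$. This is the first-order bosonisation result $K\simeq2-2\gamma/\pi^2$. For $\gamma\to\infty$, Eq.~(\ref{eq:att}) gives $K\to1$.

The significance of (\ref{eq:K}) is that $2$ is the threshold for pinning. For $k=k^*$ the lattice couples to (\ref{eq:harm}) through
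\begin{equation}
\delta H=\tfrac12\mathcal A\int F\cos(2\pi q_u+\varphi+\text{const})\dif x,
\label{eq:SG}
\end{equation}
where $\mathcal A=\sum_\sigma V_\sigma A_\sigma$. The dimensionless strength of this term grows with length scale $\ell$ as $\ell^{2-K}$. At second order it increases the coefficients of $\dot q_u^2$ and $(\partial_xq_u)^2$ in (\ref{eq:L}), which lowers $K$ further. For every $g<0$ it therefore flows to strong coupling \cite{giamarchi}. The field $q_u$ locks to a minimum of the cosine, while $q_b$ stays gapless. The excess density is then constant over an interval of $h$ of half-width
\begin{equation}
E_g\sim E_F\,|V/E_F|^{1/(2-K)},
\label{eq:gap}
\end{equation}
where $V$ is the lattice depth and $E_F$ the Fermi energy. For every $g>0$, a sufficiently weak lattice flows to zero instead.

Two conditions enter here. First, no other relevant harmonic should be resonant. Harmonics with $m_b=0$ and $|m_u|\ge2$ have dimension $m_u^2K>4$. Those with $m_b\ne0$ can be resonant, at any order in $V$, only if $m_b\rho_b/\rho_u$ is an integer. Their dimensions grow quadratically with $m_b$, so only finitely many $m_b$ matter. We exclude this discrete set of ratios $\rho_b/\rho_u$.

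Second, $\mathcal A$ should not vanish. At weak coupling it comes from attaching the lattice to one of the four legs of the backscattering vertex. The energy denominators are $k^*k_{F\da}$ for the $\ua$ legs and $-k^*k_{F\ua}$ for the $\da$ legs, so
\[
\mathcal A\propto g\,(k_{F\ua}V_\ua-k_{F\da}V_\da).
\]
At strong attraction $\mathcal A\propto V_\ua$. It is thus non-zero in both limits for $V_\ua=\pm V_\da$. No symmetry makes it vanish in between, and we assume that we are not at an accidental zero. In the ideal gas $\mathcal A=0$.

We now turn to the trapped gas, with a partially polarised core. We take $N\to\infty$ at fixed $g$ and fixed central densities, so that $\omega_0\propto1/N$, and $k^*$ and $K$ refer to the centre. Equation (\ref{eq:L}) applies with $M$ and $\chi$ evaluated at the local densities \cite{brun}. Expand $q=\sum_n\alpha_ne_n(x)$ in normal modes of frequency $\omega_n$, normalised by $\int e_n^TMe_{n'}=\delta_{nn'}$. Let $c_n$ be the $u$ component of $e_n(0)$. Only modes of dipole symmetry, which include the Kohn and spin-dipole modes, have $c_n\ne0$. The response function of $q_u(0)$ is
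\begin{equation}
\Pi(\omega)=\sum_n\frac{c_n^2}{\omega_n^2-\omega^2},\qquad \Pi(0)=\frac{\chi_T}{4},
\label{eq:Pi}
\end{equation}
where $\chi_T=(\partial N_u/\partial h)_\mu\propto N$ and $N_u=N_\ua-N_\da$. The static value follows because a force $2\delta h$ on $q_u(0)$ shifts $h$ by $\pm\delta h$ in the two halves of the cloud. This transfers $\frac12\chi_T\delta h$ excess atoms.

Consider first the linear response to $V_\sigma\sin kx$, the probe of Ref.~\cite{ec1}. For $k$ near $k^*$, the centre of the trap contributes a matrix element between the ground state and mode $n$ of
\begin{multline}
\mathcal M_n\simeq(-1)^{N_u+1}\frac{2\pi^2\mathcal A\,c_n}{\sqrt{2\omega_n}}\,
\frac{e^{-2\pi^2\av{q_u(0)^2}}}{|\kappa|^{1/3}}\\
\times\mathrm{Ai}\Big(\frac{k^*-k}{\kappa^{1/3}}\Big).
\label{eq:airy}
\end{multline}
Here $\kappa=\pi\rho_u''(0)\propto N^{-2}$ is assumed non-zero, and the cube root is real. To derive this, note that for the Gaussian theory (\ref{eq:L})
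\[
\av{n|e^{2\pi iq_u}|0}=2\pi i\av{n|q_u|0}\,e^{-2\pi^2\av{q_u^2}}.
\]
Reflection symmetry gives $2\pi\mathcal N_u=\pi N_u+k^*x+\kappa x^3/3+\dots$. The overlap of (\ref{eq:harm}) with $\sin kx$ is then an Airy integral. It is dominated by $|x|\sim N^{2/3}$, where all other factors may be taken at $x=0$.

Equation (\ref{eq:airy}) accounts for the sharp onset and one-sided tail found in Ref.~\cite{ec1}. However, $c_n/\sqrt{\omega_n}$ is of order one, so the peak height scales as $N^{2/3-K}$. By (\ref{eq:K}) this decreases with $N$, whereas the mean-field height grows as $N^{2/3}$.

The peak also competes with any other point where a density harmonic has local wavevector $k$. At weak coupling such a point always exists. The density in the fully polarised wings falls from $(\rho_\ua^2-\rho_\da^2)^{1/2}$, in terms of the central densities, to zero, and so passes through $k^*/2\pi$. The gas there is ideal, with a harmonic of dimension $1$. Stationary phase gives a background of order $N^{1/2}N^{-1}$. The ratio of the peak to this background is $N^{7/6-K}$, which vanishes at large $N$ for weak attraction, where $K\simeq2$.

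The linear signal has two further limitations. The coupling is periodic in $q_u$, so linear response holds only while the nodes move by much less than one period. Also, by (\ref{eq:Pi}), a temperature $T\gg\omega_0$ adds $T\chi_T/4$ to $\av{q_u(0)^2}$, up to logarithms. This multiplies the mean response by $\exp(-\pi^2T\chi_T/2)$, so the peak is lost at temperatures of order $\omega_0$.

The nonlinear response has none of these limitations. Choose $k=k^*$, and let $F$ cover a fixed central fraction of the cloud, small enough to avoid the excluded ratios $\rho_b/\rho_u$. Slide the lattice by $j$ periods, at a rate $\dot\varphi\lesssim\omega_0$. Let $\delta N_u$ be the resulting increase in the number of excess atoms in the right half of the trap. For any sufficiently weak non-zero depth, held fixed as $N\to\infty$,
\begin{equation}
\frac{\delta N_u}{j}\to
\begin{cases}1,&g<0,\\0,&g\ge0.\end{cases}
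\label{eq:pump}
\end{equation}
For $g<0$ this holds for all $j$ up to
\begin{equation}
j_{\max}\simeq\tfrac12\chi_TE_g\sim N\,|V/E_F|^{1/(2-K)} .
\label{eq:jmax}
\end{equation}

To see this, note that for $g<0$ the gas is pinned wherever the local value of $k^*$ is within about $E_g/v$ of $k$, where $v$ is the sound velocity scale. This region has a length proportional to $N$. Inside it, (\ref{eq:SG}) imposes
\begin{equation}
q_u=-\varphi/2\pi+\text{const}.
\label{eq:lock}
\end{equation}
The motion is adiabatic, since $\dot\varphi/E_g\to0$. The field can slip relative to the lattice only if a kink tunnels through the whole pinned region, and the rate for this is exponentially small in $N$. Advancing $\varphi$ by $2\pi j$ therefore lowers $q_u(0)$ by $j$, giving $\delta N_u=j$.

Pairs pass freely through the pinned region, so $\mu$ stays uniform. The transfer shifts $h$ by $\pm2j/\chi_T$ on the two sides. Kinks enter without tunnelling once this shift reaches $E_g$, which gives (\ref{eq:jmax}).

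For $g>0$, the strength of (\ref{eq:SG}) on the scale of the cloud is at most of order $(V/E_F)N^{2-K}$. This tends to zero by (\ref{eq:K}), and so does the transfer per period. For $g=0$ there is no resonant coupling. This establishes (\ref{eq:pump}).

The same effect appears directly in the collective modes. If the lattice is removed quickly after a slow slide, the modes start from the static displacements $\alpha_n=-jc_n/[\omega_n^2\Pi(0)]$. For $j\ll N$ the cloud then rings as
\begin{equation}
\delta N_u(t)=j\sum_n\frac{4c_n^2}{\chi_T\omega_n^2}\cos\omega_nt .
\label{eq:ring}
\end{equation}
The weights are of order one and sum to unity. The dipole modes are thus excited with an amplitude proportional to $j$, which can be a finite fraction of $N$.

Even a stationary lattice has a large effect. As $V\to0$, after $N\to\infty$, the pinned region becomes a vanishing fraction of the cloud. Equation (\ref{eq:lock}) then acts as the single constraint $\sum_nc_n\alpha_n=0$. With a Lagrange multiplier the equations of motion give $\alpha_n\propto c_n/(\omega_n^2-\Omega^2)$, so the new frequencies obey
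\begin{equation}
\Pi(\Omega)=0 .
\label{eq:zeros}
\end{equation}
Between consecutive poles $\Pi$ rises monotonically from $-\infty$ to $+\infty$. Every non-degenerate mode with $c_n\neq0$ therefore disappears, and exactly one new frequency appears between each pair of consecutive poles. The shifts are of order $\omega_0$ and do not depend on $V$.

For $\gamma\to\infty$ the excess atoms form an ideal gas, decoupled from the pairs \cite{orso,review}. Its dipole-type modes have $\omega_n=n\omega_0$ with $n$ odd and $c_n^2=2\omega_0/\pi^2$, so that
\[
\Pi(\omega)=\frac{\tan(\pi\omega/2\omega_0)}{2\pi\omega}.
\]
For $\gamma\to0^+$ the two spin components each contribute this amount, and the zeros are the same. In both limits the lowest root of (\ref{eq:zeros}) is $2\omega_0$. Pinning thus doubles the frequency of the dipole oscillation that carries excess atoms through the centre. In both limits the line at $\omega_0$ has weight $8/\pi^2$ in (\ref{eq:ring}).

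The inequalities (\ref{eq:K}) are a theorem about the dressed-charge equations. The other results are derived by bosonisation, the local density approximation and the renormalisation group. These are controlled by large $N$ and weak $V$ and do not require weak interactions, but we do not claim a mathematically rigorous derivation from the microscopic Hamiltonian.

The limit $\gamma\to\infty$ provides an independent check. There the lattice opens a band gap $|V_\ua|$ for the excess atoms, so $E_g=|V_\ua|/2$. This agrees with (\ref{eq:gap}) for $K=1$, and (\ref{eq:pump}) becomes the transport of a filled band \cite{thouless}. For $\omega_0=1$, the exact matrix element of $\sin kx$ for the dipole mode of the excess atoms is
\[
k(2N_u)^{-1/2}e^{-k^2/4}L^1_{N_u-1}(k^2/2).
\]
Near $k^*=2\sqrt{2N_u}$, the turning-point asymptotics of the Laguerre polynomial reduce this to
\[
(-1)^{N_u+1}(2N_u)^{-1/3}\mathrm{Ai}[(2N_u)^{1/6}(k-k^*)].
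\]
This has the sign, height scaling and line shape of (\ref{eq:airy}).

We propose (\ref{eq:pump}) and (\ref{eq:zeros}) as experimental signatures of the FFLO phase. In a finite cloud the pinned region has a length of at most about $N(E_g/E_F)^{1/2}$ particle spacings, and must be longer than a kink, whose size is $v/E_g$. This requires $E_g/E_F\gg N^{-2/3}$. At weak coupling $E_g$ is exponentially small in $1/\gamma$, so strong attraction is much the best regime. There $j_{\max}\simeq|V_\ua|/4\omega_0$, and a lattice with $V_\ua=-V_\da$ does not act on the pairs. For $100$ excess atoms and a depth of $0.4$ times their Fermi energy, $j_{\max}$ is of order ten.

Thermal leakage through the pinned region is activated, so we estimate that the relevant temperature is $E_g/\ln N$ rather than $\omega_0$. In an array of tubes the sign of (\ref{eq:airy}) alternates with $N_u$, whereas every pinned tube pumps in the same direction. Sliding lattices have already been used to demonstrate quantised pumping of cold atoms \cite{nakajima}. The measurement needed here is a count of each spin species in the two halves of the cloud.

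\end{document}
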